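\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Rare and Frequent Manipulations of\\ Efficient Stable-Dominating Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficient stable-dominating mechanisms are manipulable, and recent work asks whether their manipulations are obvious. This paper asks how many agents have a manipulation at all, in the standard one-to-one random market with $n$ doctors and $m\geq n$ hospitals. Without contracts, we determine exactly when the fraction of such doctors can vanish. If $m/n\to\beta>1$, every efficient stable-dominating mechanism, including Efficiency-Adjusted Deferred Acceptance, can be manipulated by a limiting fraction of at least $(\beta-1)^5/(12\beta^7)$ of the doctors. If $m/n\to1$, we construct a polynomial-time mechanism that is efficient and weakly dominates Deferred Acceptance at every profile, and that only a vanishing fraction of the doctors can manipulate, even with complete information. With contracts, this possibility can fail in balanced markets too.
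\end{abstract}

\section{Introduction}

In a centralized matching market, doctors report their preferences over hospitals, and a mechanism assigns positions in light of the hospitals' publicly known priorities. The benchmark is the Doctor-proposing Deferred Acceptance Mechanism ($DDAM$) of \citet{GS62}, which is stable and non-manipulable but not efficient for the doctors. The loss is large: in a balanced random market, almost all doctors can be made better off at once without harming any other doctor \citep{OZAZ}.

This has led to the study of \emph{stable-dominating} mechanisms, which always give the doctors an allocation at least as good as some stable one. The best-known efficient example is the Efficiency-Adjusted Deferred Acceptance Mechanism ($EADAM$) of \citet{Kesten10}. The obstacle to using such mechanisms is strategic. No non-manipulable mechanism Pareto-dominates $DDAM$, and no other stable-dominating mechanism is non-manipulable \citep{APR09,Kesten10,AM19}.

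How serious is this obstacle? One answer comes from the \emph{obvious manipulations} of \citet{TM20}, which are the misreports that improve a doctor's best or worst case. \citet{APeR} show, for substitutable hospital preferences, that no stable-dominating mechanism has an obvious manipulation in the absence of contracts, whereas with contracts every efficient improvement of $DDAM$ can have one. \citet{AMP26} carry this analysis to many-to-many markets. The criterion describes a doctor who knows nothing about the others, and without contracts it gives the same verdict on the whole class. It leaves open whether efficiency can be had with good incentives for doctors who know their market.

For stable mechanisms, the corresponding question was addressed by counting. The fraction of agents who have any profitable misreport vanishes in large random markets with short lists or unequal sides \citep{IM05,KP09,AKL17}. We apply this test to efficient stable-dominating mechanisms. There are $n$ doctors and $m\geq n$ hospitals with one position each, and preferences and priorities are uniformly random. Our main result is the following.

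\begin{quote}
\emph{Suppose that $m/n\to\beta\in[1,\infty)$. There are efficient stable-dominating mechanisms that only a vanishing fraction of the doctors can manipulate if and only if $\beta=1$.}
\end{quote}

Efficiency and stable domination are required exactly and at every profile. A doctor counts as a manipulator if any misreport gives her any gain when she knows everyone else's preferences.

The negative half (Theorem \ref{spare}) holds in a finite form for every priority profile, with a bound proportional to the density of the priority cycles of \citet{Ergin02}. A doctor promotes a hospital that she does not want, but at which she has high priority, and efficiency forces the mechanism to exchange it for her first choice. Market size alone therefore does not repair the incentives of $EADAM$ or of any alternative to it.

The positive half (Theorem \ref{balanced}) is the main contribution. In nearly balanced markets, where $DDAM$ leaves almost every doctor improvable, efficiency can be restored at almost no cost in incentives. Our mechanism is a serial dictatorship that postpones a doctor's turn whenever her choice would endanger someone's $DDAM$ guarantee. The difficulty is that these guarantees depend on the reports, so a doctor might try to have a chosen rival postponed. We show that, with high probability, all of her reports \emph{taken together} can postpone only a small set of the doctors ahead of her. A step of independent interest is that all her reports together can change the $DDAM$ assignments of only $o(n)$ other doctors. Finally, Proposition \ref{contracts} shows that contracts can destroy the positive result.

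Other work defends efficient improvements by limiting what agents know or report. Truth-telling in $EADAM$ is an equilibrium under suitably symmetric beliefs \citep{Kesten10,Reny22} and is regret-free \citep{CM}. \citet{KK19} find non-manipulable improvements of $DDAM$ on restricted preference domains. In large markets, \citet{CT19} combine approximate efficiency, approximate stability and approximate Bayesian incentive compatibility. \citet{OZZ26} bound the average rank of efficient improvements of $DDAM$ under truthful reporting. To our knowledge, it was not known whether any efficient stable-dominating mechanism has a vanishing fraction of manipulators in a balanced market.

Section \ref{prelim} sets out the model. Section \ref{main} treats markets with spare positions, nearly balanced markets and markets with contracts, in that order. Section \ref{final} lists open questions.

\section{Preliminaries}\label{prelim}

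\subsection{Matching model with strategic doctors}

There is a set $D=\{1,\dots,n\}$ of doctors and a set $H$ of $m\geq n$ hospitals, each with one position. Until Subsection \ref{withc} there are no contracts. Hospital $h$ accepts every doctor and has a strict \textbf{priority} order $\succ_h$ over $D$. The profile $\succ$ is public. Doctor $d$ has a strict preference $P_d$ over $H\cup\{\varnothing\}$, with weak version $R_d$. We write $P$ for a preference profile and $P_{-d}$ for the preferences of the doctors other than $d$.

An \textbf{allocation} is a function $\mu:D\to H\cup\{\varnothing\}$ that uses no hospital twice. If $\mu(d)=h$, then $d$ is the \textbf{holder} of $h$. A hospital with no holder is \textbf{vacant}. A \textbf{mechanism} $\phi$ selects an allocation $\phi(P)$ for each $\succ$ and $P$; we suppress $\succ$ and write $\phi_d(P)$ for the assignment of $d$.

\subsection{Stability and Efficiency}

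A pair $(d,h)$ \textbf{blocks} $\mu$ if $h\,P_d\,\mu(d)$ and $h$ is vacant or prefers $d$ to its holder. An allocation $\mu$ is \textbf{stable} if no pair blocks it and $\mu(d)\,R_d\,\varnothing$ for all $d$. An allocation $\nu$ \textbf{weakly dominates} $\mu$ if $\nu(d)\,R_d\,\mu(d)$ for all $d$. An allocation is \textbf{efficient} if no other allocation weakly dominates it, and \textbf{stable-dominating} if it weakly dominates a stable allocation. A mechanism has one of these properties if all its outcomes do.

We run the algorithm behind $DDAM$ one proposal at a time. A doctor who is not held proposes to her best acceptable hospital among those that have not rejected her, and that hospital holds the best proposer it has seen. The facts in the next remark are classical \citep[see][]{RS90}.

\begin{remark}\label{classic}
(i) The outcome $DDAM(P)$ does not depend on the order of proposals, is stable, and weakly dominates every stable allocation. (ii) The same hospitals are vacant in all stable allocations. (iii) Adding a doctor never improves the $DDAM$ assignment of another doctor.
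\end{remark}

If $\nu$ weakly dominates a stable allocation $\mu$, then $\nu$ matches every doctor matched by $\mu$. It also uses no hospital that is vacant in $\mu$, since that would give a blocking pair. Counting yields the following.

\begin{remark}\label{same}
If $\nu$ weakly dominates a stable allocation $\mu$, the two allocations match the same doctors and fill the same hospitals.
\end{remark}

For $S\subseteq D$, let the doctors of $S$ choose in increasing order, each taking her best remaining hospital, whether or not it is acceptable. Let $\SD(S)$ be the set of hospitals taken. If $Y\subseteq Y'$, a doctor's best hospital outside $Y$ either lies in $Y'$ or is her best hospital outside $Y'$. Induction along the order gives our third remark.

\begin{remark}\label{sd}
If $S\subseteq S'$, then $\SD(S)\subseteq\SD(S')$.
\end{remark}

\subsection{Manipulations and Their Frequency}

Doctor $d$ \textbf{can manipulate} $\phi$ at $P$ if $\phi_d(P'_d,P_{-d})\,P_d\,\phi_d(P)$ for some report $P'_d$. Any report is allowed. True preferences are drawn independently and uniformly from the orders that rank $\varnothing$ last. In the \textbf{random market}, the priorities are also independent and uniform.

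\begin{definition}
For fixed priorities, the \textbf{manipulability} of $\phi$ is
\[
\M_\succ(\phi)=\frac1n\sum_{d\in D}\Pr[\,d\text{ can manipulate }\phi\text{ at }P\,].
\]
Its manipulability in the random market is $\M(\phi)=\E\,\M_\succ(\phi)$.
\end{definition}

We write ``w.h.p.'' for ``with probability tending to one'', and $o_p(n)$ for a random variable whose ratio to $n$ tends to zero in probability. We use two published results.

\begin{remark}\label{known}
(i) In the random market with $m$ doctors and $m$ hospitals, w.h.p.\ the $DDAM$ assignment of every doctor has rank $O(\log^2m)$ in her list \citep{Pittel92}. By Remark \ref{classic}(iii), the bound also holds with fewer doctors.

(ii) In any sequence of growing random markets with strictly more hospitals than doctors, the fraction of hospitals that have different holders in different stable allocations tends to zero in probability \citep{AKL17}.
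\end{remark}

\section{Main Results}\label{main}

\subsection{Matching without contracts: spare positions}

Following \citet{Ergin02}, a \textbf{cycle} of $\succ$ consists of distinct doctors $d,k,j$ and distinct hospitals $s,t$ such that
\[
d\succ_t k\succ_t j\qquad\text{and}\qquad j\succ_s d .
\]
Write $(x)_i=x(x-1)\cdots(x-i+1)$, and let $\Gamma(\succ)$ be the number of cycles divided by $(n)_3(m)_2$. If $\Gamma(\succ)=0$, then $DDAM$ is efficient \citep{Ergin02}, and there is no conflict to resolve. In the random market, $\E\,\Gamma=1/12$.

The proof of our first theorem starts from the familiar three-doctor example in which $DDAM$ is inefficient \citep{Roth82}. A given doctor is very unlikely to find herself in an isolated copy of this example. With constant probability, however, she is one misreport away from such a copy, and efficiency must also hold at the misreported profile.

\begin{theorem}\label{spare}
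Let $n\geq3$ and $m\geq n+2$. For every priority profile $\succ$ and every efficient stable-dominating mechanism $\phi$,
\[
\M_\succ(\phi)\ \geq\ \Gamma(\succ)\,\frac{(n-1)(n-2)\,(m-n+3)_5}{m^7}.
\]
In particular, if $m/n\to\beta\in(1,\infty)$, every sequence of such mechanisms satisfies
\[
\liminf\M(\phi)\geq\frac{(\beta-1)^5}{12\beta^7}.
\]
\end{theorem}

\begin{proof}
Fix a cycle $(d,k,j,s,t)$ and three further distinct hospitals $a,b,c$. Let $E$ be the set of hospitals that $DDAM$ leaves vacant in the market without $d,k,j$. Consider the event that $\{s,t,a,b,c\}\subseteq E$ and
\[
P_d:s,a,\dots\qquad P_k:t,b,\dots\qquad P_j:t,s,c,\dots
\]

\underline{Claim:} On this event, $d$ can manipulate $\phi$.

Let the other doctors propose first. They never propose to $E$. At $P$, the algorithm then gives $t$ to $k$, $s$ to $j$ and $a$ to $d$, and leaves $b$ and $c$ vacant. By Remark \ref{classic}(ii), $b$ and $c$ are vacant in every stable allocation. Every stable-dominating allocation therefore gives $k$ something better than $b$ and gives $j$ something better than $c$. Thus $k$ receives $t$, $j$ receives $s$, and $\phi_d(P)\neq s$.

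Now let $d$ report $P'_d:s,t,a,\dots$. The algorithm gives $t$ to $d$, $s$ to $j$ and $b$ to $k$, and leaves $a$ and $c$ vacant. By the same reasoning, $d$ and $j$ occupy $s$ and $t$ in every stable-dominating allocation. Efficiency forces $\phi_d(P'_d,P_{-d})=s$. This proves the Claim.

For fixed $d$, these events are disjoint. Indeed, $P_d$ determines $s$ and $a$; the $DDAM$ holder of $s$ is $j$, whose list determines $t$ and $c$; and the $DDAM$ holder of $t$ is $k$, whose list determines $b$.

To compute their probability, reveal the other doctors' lists as they propose. A vacant hospital has received no proposal, so at each step all vacant hospitals are equally likely to receive the next one. Hence $E$ is a uniformly random set of size $m-n+3$, whatever the priorities. It is independent of $P_d,P_k,P_j$. Summing over all cycles and all $a,b,c$,
\[
n\,\M_\succ(\phi)\geq\Gamma(\succ)\,(n)_3\,(m)_5\cdot\frac{(m-n+3)_5}{(m)_5}\cdot\frac{1}{(m)_2\,(m)_2\,(m)_3}.
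\]
Both assertions follow.
\end{proof}

The misreport only moves one hospital up the list. The theorem thus remains true if doctors must rank every hospital as acceptable.

\subsection{Matching without contracts: nearly balanced markets}

Fix $\eps\in(0,1/10]$ and an integer $K\geq3$. Put $\tau=\lfloor(1-\eps)n\rfloor$ and $\rho=n-\tau\geq\eps n$. Doctors $1,\dots,\tau$ are \textbf{early}. The remaining $\rho$ doctors are \textbf{late} and form the set $\Lambda$.

\medskip
\noindent\textbf{The Cautious Serial Dictatorship $\phi^{\eps,K}$}

\noindent\textit{Input:} A reported profile $P$. Let $\mu=DDAM(P)$.

\smallskip
\noindent\textit{Step 1 (trial run).} Put $Q_k=H\setminus\SD(\{1,\dots,k-1\})$ if $k$ is early, and $Q_k=H$ if $k$ is late. Let $L_k$ consist of the $K$ best hospitals of $Q_k$ for doctor $k$ (all of $Q_k$ if it has fewer). Her \textbf{fallback options} are
\[
A_k=\{\mu(k)\}\cup\{h\in L_k:h\,P_k\,\mu(k)\}.
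\]
A \textbf{completion} of a partial assignment is an allocation that extends it, weakly dominates $\mu$, and gives every unassigned doctor $k$ an element of $A_k$.

\smallskip
\noindent\textit{Step 2 (choices).} Start from the empty assignment. For $j=1,\dots,\tau$, let $y$ be the best unassigned hospital for $j$. Assign $y$ to $j$ if the enlarged assignment has a completion. Otherwise, \textbf{postpone} $j$.

\smallskip
\noindent\textit{Step 3 (remaining doctors).} Among all allocations that extend the assignment of Step 2 and weakly dominate $\mu$, select the best for doctor $1$, then the best for doctor $2$, and so on.

\medskip
The empty assignment has the completion $\mu$, so a completion exists throughout Step 2 and Step 3 is well defined. Each test in Steps 2 and 3 is a bipartite matching problem, so the mechanism runs in polynomial time.

The outcome weakly dominates $\mu$ by construction. It is also efficient. A doctor assigned in Step 2 receives her best option among those not assigned before her. By induction, any allocation that weakly dominates the outcome agrees with Step 2. It is then a candidate in Step 3, and so it equals the outcome.

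Serial dictatorships with feasibility tests are standard \citep[see, for example,][]{RSU05}. What matters here is the restriction to fallback options. Without it, a doctor could list her favorite hospital $s$ above a hospital $t$ that $DDAM$ guarantees her. Once $t$ had been chosen by someone else, the feasibility test would have to reserve $s$ for her.

The incentive analysis runs as follows. Lemmas \ref{chain} and \ref{rigid} confine the influence of one doctor on $DDAM$ to a small set that does not depend on her report. Lemma \ref{core} enlarges such a set so that what remains has good expansion. Lemma \ref{postponed} uses this expansion to show that no one outside a fixed small set is postponed before her turn. Remark \ref{sd} then shows that she faces almost the same choice set whatever she reports.

Fix a doctor $d$, and suppose that all other doctors rank $\varnothing$ last. Let $\mu^0$ be the $DDAM$ outcome of the market without $d$. Given a stable allocation $\lambda$ of that market and $j\neq d$, let $\nx_\lambda(j)$ be the best hospital below $\lambda(j)$ in $P_j$ that is vacant or prefers $j$ to its holder. It exists because some hospital is vacant. The first lemma is a version of the rotation argument of \citet{IL86}.

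\begin{lemma}\label{chain}
Let $\mu=DDAM(P'_d,P_{-d})$. There is a stable allocation $\lambda$ of the market without $d$ with the following property. If $\mu(d)=\varnothing$, the other doctors receive their $\lambda$-assignments. Otherwise, there are distinct hospitals $y_0=\mu(d),y_1,\dots,y_r$ such that $y_r$ is vacant in $\lambda$, the $\lambda$-holder $j_i$ of $y_i$ receives $\mu(j_i)=y_{i+1}=\nx_\lambda(j_i)$ for each $i<r$, and all remaining doctors receive their $\lambda$-assignments.
\end{lemma}

\begin{proof}
If $\mu(d)=\varnothing$, take the restriction of $\mu$. Otherwise, run the algorithm so that $d$ proposes only when all other doctors are held. Let $\lambda$ be the allocation held just before her last proposal. It is stable in the market without $d$, and
\begin{enumerate}
\item[(i)] $\lambda(j)\,R_j\,\mu(j)$ for all $j\neq d$;
\item[(ii)] every hospital that $P'_d$ ranks above $\mu(d)$ prefers its $\lambda$-holder to $d$.
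\end{enumerate}
Consider any stable $\lambda$ satisfying (i) and (ii), and say that $j\neq d$ \emph{falls} if $\lambda(j)\,P_j\,\mu(j)$. Suppose that $j$ falls. If $\mu(j)$ has a $\lambda$-holder, that doctor also falls, so by stability of $\mu$ she has lower priority there than $j$. Hence
\begin{equation}\label{nextbound}
\nx_\lambda(j)\,R_j\,\mu(j).
\end{equation}
The $\lambda$-holder of $\nx_\lambda(j)$, if any, falls as well. Otherwise she keeps that hospital in $\mu$, and by \eqref{nextbound} it blocks $\mu$ together with $j$.

Start at $y_0=\mu(d)$, and repeatedly pass from a hospital to $\nx_\lambda$ of its $\lambda$-holder. Every doctor met in this walk falls. If the walk closes a cycle, move each doctor on the cycle to her next hospital. These doctors skip only hospitals that prefer their holders, and each hospital on the cycle gets a holder of higher priority. So the new allocation is stable, and it still satisfies (i) and (ii). Replace $\lambda$ by it and start again. Doctors only move down their lists, so eventually the walk reaches a vacant hospital without repetition.

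Now give $y_0$ to $d$ and move each doctor of the walk to her next hospital. Call the result $\mu'$. By (i) and \eqref{nextbound}, $\mu'$ weakly dominates $\mu$. No pair $(j,h)$ with $j\neq d$ and $h\neq y_0$ blocks $\mu'$, by the argument used for cycles. No pair containing $d$ blocks it, by (ii). A pair $(j,y_0)$ that blocked $\mu'$ would also block $\mu$. Thus $\mu'$ is stable at $(P'_d,P_{-d})$, and Remark \ref{classic}(i) gives $\mu'=\mu$.
\end{proof}

In Lemmas \ref{rigid} and \ref{postponed} we consider random markets with $m\geq n$ and $m/n\to1$. In particular, we may assume that $m\leq2n$.

\begin{lemma}\label{rigid}
(a) For each fixed $\ell$, only $o_p(n)$ doctors receive one of their $\ell$ best hospitals in $\mu^0$.

(b) There is a set $V\subseteq D\setminus\{d\}$ of size $o_p(n)$, determined by $\succ$ and $P_{-d}$, such that
\[
DDAM_j(P'_d,P_{-d})=\mu^0(j)\qquad\text{for all $j\notin V\cup\{d\}$ and all reports $P'_d$.}
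\]
\end{lemma}

\begin{proof}
Generate the priorities from independent uniform scores in $[0,1]$, with higher scores giving higher priority. Compute $\mu^0$ by revealing each proposal and its score only when it is made. Let $p_h$ be one minus the score of the final holder of $h$, with $p_h=1$ if $h$ is vacant. By Remark \ref{known}(i), w.h.p.\ no doctor makes more than $r=\log^3m$ proposals.

Say that a hospital is \emph{within reach} of $d$ if it is vacant in $\mu^0$ or prefers $d$ to its $\mu^0$-holder. By Remark \ref{classic}(iii) and stability, any hospital that $DDAM$ gives to $d$, under any report, is within her reach.

\underline{Claim 1:} The expected number of hospitals within reach of $d$ is $o(n)$.

If $h$ receives $N_h$ proposals, the expectation in question is $\E\sum_hp_h=\E\sum_h1/(N_h+1)$. As in \citet{Wilson72}, generate the proposals from one sequence of independent uniform draws from $H$, discarding a draw when the current doctor has already proposed to that hospital. The algorithm stops once $n-1$ distinct hospitals have been drawn.

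Fix an integer $C$. W.h.p.\ the first $Cm$ draws miss $(e^{-C}+o(1))m$ hospitals, so all these draws are used. As long as no doctor has made more than $r$ proposals, a draw is discarded with probability at most $r/m$. So only $o_p(n)$ of these draws are discarded. Therefore, for all but $o_p(n)$ hospitals, $N_h$ is at least the number $N'_h$ of appearances of $h$ among the first $Cm$ draws. Since $N'_h$ is binomial, $\E[1/(N'_h+1)]\leq1/C$. The expectation is thus at most $m/C+o(n)$. As $C$ is arbitrary, Claim 1 follows.

To prove (a), apply Claim 1 to a doctor $j$ in the market without $d$. The set of hospitals within her reach contains $\mu^0(j)$, is independent of $P_j$, and has expected size $o(n)$. It meets her $\ell$ best hospitals with probability $o(1)$.

For (b), let $X$ be any set of hospitals containing those vacant in $\mu^0$. Let $f_X(j)$ be the best hospital below $\mu^0(j)$ in $P_j$ that lies outside $X$ and prefers $j$ to its $\mu^0$-holder, if there is one. Let $\cl(X)$ be the smallest set that contains $X$ and contains $f_X(j)$, when defined, whenever it contains $\mu^0(j)$.

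\underline{Claim 2:} For every $\eta\in(0,1/2)$ there is $\gamma>0$ such that, w.h.p., every such $X$ with $|X|\leq\gamma m$ satisfies $|\cl(X)\setminus X|<\eta m$.

A hospital with $p_h<m^{-1/2}$ has received a proposal with score above $1-m^{-1/2}$. The expected number of such proposals among the first $nr$ is $o(n)$. So w.h.p.\ at most $m/4$ hospitals have $p_h<m^{-1/2}$, and no doctor makes more than $r$ proposals. Condition on a run with these two properties. The unrevealed scores and the unrevealed parts of the lists remain independent and uniform.

Fix $X$ with $|X|\leq\gamma m$, where $\gamma\leq1/4$. Then $\sigma=\sum_{h\notin X}p_h\geq\sqrt m/2$. Put $w_h=p_h/\sigma$ for $h\notin X$. The values $f_X(j)$ are independent across doctors. For $f_X(j)=h$ to hold, $h$ must prefer $j$ to its holder, and must precede in $P_j$ the other hospitals outside $X$ that do so. The number $N$ of these other hospitals is a sum of independent Bernoulli variables, with $\E N\geq\sigma-r-1$. Since
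\[
\E\frac1{1+N}=\int_0^1\E\,t^N\,dt\leq\int_0^1e^{-(1-t)\E N}\,dt\leq\frac1{\E N},
\]
we obtain $\Pr[f_X(j)=h]\leq(1+o(1))w_h$, uniformly in $X$, $j$ and $h$.

Let $i=\lceil\eta m\rceil$, and suppose that $|\cl(X)\setminus X|\geq i$. From each element of $X$ in turn, follow the map that sends $\mu^0(j)$ to $f_X(j)$, until it is undefined or reaches a hospital already seen. Stop when $i$ hospitals $h_1,\dots,h_i$ outside $X$ have been seen. There are at most $\binom{i+|X|}{|X|}\leq(2e/\gamma)^{\gamma m}$ possibilities for the lengths of the paths. These lengths and $h_1,\dots,h_i$ prescribe the values of $f_X$ at $i$ distinct doctors. By Maclaurin's inequality,
\[
\sum_{h_1,\dots,h_i\text{ distinct}}w_{h_1}\cdots w_{h_i}\leq\frac{(m)_i}{m^i}\leq e^{-i(i-1)/(2m)}.
\]
There are at most $(e/\gamma)^{\gamma m}$ choices of $X$. The probability that the assertion fails for one of them is therefore at most
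\[
\exp\Big(m\big[\,2\gamma\log(2e/\gamma)-\eta^2/2+o(1)\big]\Big),
\]
which tends to zero for small $\gamma$. This proves Claim 2.

Now let $X$ consist of the hospitals within reach of $d$, together with those that have different holders in different stable allocations of the market without $d$. Put $V=\{j\neq d:\mu^0(j)\in\cl(X)\}$. Claim 1 and Remark \ref{known}(ii) give $|X|=o_p(n)$, and Claim 2 then gives $|V|=o_p(n)$.

Take any report of $d$ and apply Lemma \ref{chain}. If $\lambda(j)\neq\mu^0(j)$, then both of these hospitals lie in $X$, so $j\in V$. It remains to consider the doctors $j_i$ of the chain. We have $y_0\in X$. If $y_i\in\cl(X)$ and $i<r$, then $j_i\in V$, because either $\mu^0(j_i)=y_i$ or $\lambda(j_i)\neq\mu^0(j_i)$. Hospitals outside $X$ have the same holder in $\lambda$ and in $\mu^0$. Those that $j_i$ ranks between $\mu^0(j_i)$ and $y_{i+1}$ prefer that holder to $j_i$, by stability of $\lambda$ and the definition of $\nx_\lambda$. So $y_{i+1}$ lies in $X$ or equals $f_X(j_i)$, and in either case it lies in $\cl(X)$. By induction, every $j_i$ belongs to $V$.
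\end{proof}

In a bipartite graph with sides $\mathcal A$ and $\mathcal C$, let $N(S)$ be the set of neighbors of $S\subseteq\mathcal A$. Call the graph \textbf{$a$-expanding} if $|\mathcal C|\geq60a$ and
\[
|N(S)|\geq\min\{10|S|,\,0.9|\mathcal C|\}\qquad\text{whenever }|S|\geq a.
\]

\begin{lemma}\label{core}
Consider an $a$-expanding graph, with $a>0$. Let $\mathcal C_0\subseteq\mathcal C$ have at most $a$ elements, and attach to each $i\in\mathcal A$ a set $x(i)\subseteq\mathcal C$ of at most two elements. There is $\mathcal A^*\subseteq\mathcal A$ with $|\mathcal A^*|<a$ such that, for $\mathcal C^*=\mathcal C_0\cup N(\mathcal A^*)\cup\bigcup_{i\in\mathcal A^*}x(i)$,
\[
|N(S)\setminus\mathcal C^*|\geq\min\{|S|+3,\,0.8|\mathcal C|\}\qquad\text{for every nonempty }S\subseteq\mathcal A\setminus\mathcal A^*.
\]
\end{lemma}

\begin{proof}
Start with $\mathcal A^*=\varnothing$. While some $S$ violates the inequality, add it to $\mathcal A^*$. This adds at most $(|S|+2)+2|S|\leq5|S|$ elements to $\mathcal C^*$, so $|\mathcal C^*|\leq6a$ as long as $|\mathcal A^*|<a$. If adding $S$ brought the size of $\mathcal A^*$ to $a$ or more for the first time, we would have
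\[
|N(\mathcal A^*\cup S)|<6a+\min\{|S|+3,\,0.8|\mathcal C|\}\leq\min\{10|\mathcal A^*\cup S|,\,0.9|\mathcal C|\},
\]
contradicting expansion.
\end{proof}

\begin{lemma}\label{postponed}
Let $K$ be large enough in terms of $\eps$. For all large $n$ and every early doctor $d$, with probability at least $1-\eps$ the pair $(\succ,P_{-d})$ admits a set $W\subseteq D$, with $|W|\leq\eps^2n$, that has the following property. For every report $P'_d$ at which $DDAM$ matches $d$, every doctor $j<d$ outside $W$ is assigned in Step 2, to a hospital that she strictly prefers to her $DDAM$ assignment.
\end{lemma}

\begin{proof}
We first describe the trial run without $d$. For $k\neq d$, put $Q^0_k=H\setminus\SD(\{1,\dots,k-1\}\setminus\{d\})$ if $k$ is early, and $Q^0_k=H$ if $k$ is late. Put $Z^0=H\setminus\SD(\{1,\dots,\tau\}\setminus\{d\})$. All these sets have at least $\rho$ elements.

Let $L^0_k$ consist of the $K$ best hospitals of $Q^0_k$ for doctor $k$. Let $L^+_k$ consist of the $K+1$ best if $k$ is early, and put $L^+_k=L^0_k$ if $k$ is late. Let $I_k$ be the initial segment of $P_k$ that ends with the last element of $L^+_k$.

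Given a report of $d$, put $Z=H\setminus\SD(\{1,\dots,\tau\})$, so that $Z\subseteq Q_k$ for all $k$. By Remark \ref{sd}, $Z$ and $Q_k$ arise from $Z^0$ and $Q^0_k$ by deleting at most one hospital. Hence, for every report,
\begin{equation}\label{lists}
L^0_k\cap Z\subseteq L_k\subseteq L^+_k\qquad(k\neq d).
\end{equation}

\underline{Claim 1:} With probability at least $1-\eps/2$, every $Y\subseteq H$ satisfies
\begin{equation}\label{degree}
|\{k\neq d:I_k\cap Y\neq\varnothing\}|\leq6K\eps^{-3/2}\sqrt{n|Y|}.
\end{equation}
Moreover, with $V$ as in Lemma \ref{rigid}, the set $V^*=V\cup\{k\neq d:\mu^0(k)\in I_k\}$ has size $o_p(n)$.

Given the preferences of the doctors before $k$, a hospital lies in $I_k$ with probability at most $(K+1)/|Q^0_k|\leq2K/(\eps n)$. So the number $g(h)$ of sets $I_k$ containing $h$ satisfies $\E\,g(h)^2\leq8K^2/\eps^2$. By Markov's inequality, $\sum_hg(h)^2\leq32K^2n/\eps^3$ with probability at least $1-\eps/2$, and Cauchy--Schwarz gives \eqref{degree}. We also have $\E|I_k|\leq4K/\eps$. Thus the expected number of doctors with $|I_k|>\ell$ is at most $4Kn/(\eps\ell)$. Lemma \ref{rigid}, with $\ell$ arbitrarily large, completes the proof of Claim 1.

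\underline{Claim 2:} Let $a=n/K^4$. W.h.p.\ the following two graphs are $a$-expanding:
\begin{itemize}
\item $G_1$, with $\mathcal A=D\setminus\{d\}$ and $\mathcal C=Z^0$, in which $k$ is adjacent to the hospitals of $L^0_k\cap Z^0$;
\item $G_2$, with $\mathcal A=H$ and $\mathcal C=\Lambda$, in which $h$ is adjacent to $k$ if $h\in L^0_k$.
\end{itemize}

In both graphs $|\mathcal C|\geq\eps n\geq60a$ when $K$ is large. Condition on the choices made in the trial run without $d$. The sets $L^0_k$ remain independent. For early $k$, the elements of $L^0_k$ other than her choice form a uniform $(K-1)$-subset of the rest of $Q^0_k$, which contains $Z^0$. For late $k$, $L^0_k$ is a uniform $K$-subset of $H$.

Fix $S\subseteq\mathcal A$ of size $s\geq a$, and $Y\subseteq\mathcal C$ with $|Y|<\min\{10s,0.9|\mathcal C|\}$. Then $|\mathcal C\setminus Y|\geq\eps n/10\geq\eps m/20$. The probability that $N(S)\subseteq Y$ is at most $(1-\eps/20)^{(K-1)s}$ in $G_1$, and at most $(1-s/m)^{K\eps m/20}$ in $G_2$. Both bounds are at most $e^{-(K-1)\eps s/20}$. For $t\geq a$, a set of at most $2n$ elements has at most $(2eK^4)^t$ subsets of size at most $t$. So there are at most $(2eK^4)^{11s}$ pairs $(S,Y)$. If $(K-1)\eps/20>1+11\log(2eK^4)$, summing over $s\geq a$ proves Claim 2.

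From now on, assume \eqref{degree}, that both graphs are $a$-expanding, and that $|V^*|/n$ is small in terms of $\eps$ and $K$. For large $n$ this has probability at least $1-\eps$, and none of the estimates depends on $d$.

We next construct $W$. Let $U$ consist of $\mu^0(V)$ and the hospitals vacant in $\mu^0$, so that $|U|=|V|+m-n+1$. For a report at which $DDAM$ matches $d$, write $\mu$ for the $DDAM$ outcome. By Lemma \ref{rigid}, the doctors of $V\cup\{d\}$ are matched in $U$. By the definition of $V^*$,
\begin{equation}\label{deep}
A_k=L_k\cup\{\mu^0(k)\}\qquad\text{for all }k\notin V^*\cup\{d\}.
\end{equation}
Write $J_k=L^+_k\cup\{\mu^0(k)\}$. Apply Lemma \ref{core} to $G_1$, with
\[
\mathcal C_0=Z^0\cap\Big(U\cup\bigcup_{k\in V^*}J_k\Big),\qquad x(k)=Z^0\cap(J_k\setminus L^0_k).
\]
Put $\Phi=V^*\cup\mathcal A^*$ and $\Psi=U\cup\bigcup_{k\in\Phi}J_k$. Then $\mathcal C^*=\Psi\cap Z^0$ and $|\Psi|\leq2n/K^3$. For every report at which $DDAM$ matches $d$:
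\begin{enumerate}
\item[(a)] $\mu(d)\in\Psi$, and $A_k\subseteq\Psi$ for all $k\in\Phi$;
\item[(b)] for each nonempty $S\subseteq D\setminus(\Phi\cup\{d\})$, the set $\big(Z^0\cap\bigcup_{k\in S}L^0_k\big)\setminus\Psi$ has at least $\min\{|S|+3,\,0.8\rho\}$ elements.
\end{enumerate}
Now apply Lemma \ref{core} to $G_2$, with $\mathcal C_0=V^*\cap\Lambda$ and $x(h)=\{k\in\Lambda:\mu^0(k)=h\}$. Let $\Psi'$ be the resulting set $\mathcal A^*$, so that $|\Psi'|<n/K^4$. Put $\Phi'=V^*\cup\{k\neq d:J_k\cap\Psi'\neq\varnothing\}$. Then $\mathcal C^*=\Phi'\cap\Lambda$, and for the same reports:
\begin{enumerate}
\item[(c)] $A_k\cap\Psi'=\varnothing$ for all $k\notin\Phi'\cup\{d\}$;
\item[(d)] for each nonempty $T\subseteq H\setminus\Psi'$, at least $\min\{|T|+3,\,0.8\rho\}$ late doctors $k\notin\Phi'$ have $L_k\cap T\neq\varnothing$.
\end{enumerate}
Define
\[
W=\Phi'\cup\{k\neq d:I_k\cap\Psi\neq\varnothing\}.
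\]
This set does not depend on the report of $d$. Applying \eqref{degree} to $\Psi\cup\Psi'$ gives, for large $K$,
\[
|W|\leq|V^*|+n/K^4+6\sqrt3\,\eps^{-3/2}K^{-1/2}n\leq\eps^2n\leq\rho/10.
\]

\underline{Claim 3:} The set $W$ has the required property.

Fix a report at which $DDAM$ matches $d$. Let $j<d$ lie outside $W$, and assume inductively that every doctor postponed before $j$ lies in $W$. Let $y$ be the best unassigned hospital for $j$ at her turn. For an early doctor $k$, let $v_k$ be her choice in the trial run, that is, her best hospital in $Q_k$.

By Remark \ref{sd}, all hospitals of $Q_j=Q^0_j$ are unassigned, so $y\,R_j\,v_j$. It follows that $y\in I_j$ and $y\notin Q_{j+1}$. Since $j\notin W$ and $Q_d\subseteq Q_{j+1}$,
\begin{equation}\label{abouty}
y\,P_j\,\mu(j),\qquad y\notin\Psi,\qquad y\notin Q_d.
\end{equation}

Call a doctor \emph{waiting} if she is currently unassigned, and let $\nu$ be a completion of the current assignment. By Remark \ref{same}, $\nu$ is a bijection from $D$ onto $\mu(D)$. By stability of $\mu$, the hospital $y$ and all fallback options lie in $\mu(D)$. Each unassigned one among them is therefore $\nu(l)$ for some waiting doctor $l$. Let $k_0$ be the waiting doctor with $\nu(k_0)=y$.

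Draw an arrow $k\to l$ between waiting doctors whenever $\nu(l)\in A_k$. Suppose there is a path from $k_0$ to $j$, possibly of length zero. Give $y$ to $j$, and give every other doctor on a shortest such path the hospital of her successor. This is a completion of the enlarged assignment, so $j$ is assigned $y$, as required.

Suppose instead that there is no such path. Let $F$ be the set of doctors reachable from $k_0$, and let $B$ be the set of doctors from whom $j$ is reachable. Then $k_0\in F$, $j\in B$ and $F\cap B=\varnothing$. We show that each of $F$ and $B$ contains more than half of the late doctors.

Consider $F$ first. Every unassigned fallback option of a doctor in $F$ lies in $\nu(F)$. Since $y\in A_{k_0}$ and $A_d\subseteq Q_d\cup\{\mu(d)\}$, (a) and \eqref{abouty} give $k_0\notin\Phi\cup\{d\}$. Hence $S=F\setminus(\Phi\cup\{d\})$ is nonempty. The hospitals of $Z$ are unassigned, so \eqref{lists} and \eqref{deep} give
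\[
Z\cap\bigcup_{k\in S}L^0_k\subseteq\nu(F).
\]
By (a), the elements of $\nu(F)\setminus\Psi$ lie in $\nu(S\cup\{d\})$. As $|Z^0\setminus Z|\leq1$, the set in (b) has at most $|S|+2$ elements. By (b), it must then have at least $0.8\rho$ elements. Therefore $|\nu(F)\cap Z|\geq0.8\rho-1$.

Let $F_1$ be the set of early doctors in $F\setminus(W\cup\{d\})$. A doctor $k\in F_1$ is waiting and has not been postponed, so $k\geq j$. Then $v_k\in Q_k\subseteq Q_j$ is unassigned, and $v_k\in A_k$ by \eqref{deep}. So the hospitals $v_k$, for $k\in F_1$, lie in $\nu(F)$. They are distinct and lie outside $Z$. Consequently
\[
|F_1|+0.8\rho-1\leq|\nu(F)|=|F|\leq|F_1|+|W|+1+|F\cap\Lambda|,
\]
and $|F\cap\Lambda|\geq0.7\rho-2>\rho/2$ for large $n$.

Now consider $B$. By (c), $\nu(j)\notin\Psi'$, so $T=\nu(B)\setminus\Psi'$ is nonempty. Take a late doctor $k\notin\Phi'$ with $L_k\cap T\neq\varnothing$. She is waiting, and by \eqref{deep} she has an arrow into $B$, so $k\in B$. By (c), $\nu(k)\in T$. There are thus at most $|T|$ such doctors. By (d), there must then be at least $0.8\rho$ of them, and so $|B\cap\Lambda|>\rho/2$.

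This contradicts $F\cap B=\varnothing$, and proves Claim 3 and the lemma.
\end{proof}

\begin{theorem}\label{balanced}
The mechanism $\phi^{\eps,K}$ is efficient and weakly dominates $DDAM$ at every profile. For every $\eps\in(0,1/10]$ there are $K$, $\delta>0$ and $n_0$ such that
\[
\M(\phi^{\eps,K})\leq5\eps\qquad\text{whenever }n\geq n_0\text{ and }n\leq m\leq(1+\delta)n.
\]
In these markets, the expected number of doctors who strictly prefer its outcome to that of $DDAM$ is at least $(1-3\eps)n$.
\end{theorem}

\begin{proof}
The first sentence was proved after the definition of the mechanism. Take $K$ as in Lemma \ref{postponed}; it depends only on $\eps$. It suffices to prove the two bounds for large $n$ along every sequence with $m\geq n$ and $m/n\to1$. Indeed, if no $\delta$ and $n_0$ existed, some such sequence would violate one of the bounds infinitely often.

At the true profile, $DDAM$ matches every doctor. Call a doctor \emph{served} if, at that profile, Step 2 assigns her a hospital that she strictly prefers to her $DDAM$ assignment. Lemma \ref{postponed}, applied with $d=\tau$, bounds the expected number of doctors who are not served by
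\[
\rho+1+\eps^2n+\eps n\leq3\eps n.
\]
This proves the last assertion.

Now fix an early doctor $d$. Condition on a pair $(\succ,P_{-d})$ that admits a set $W$ as in Lemma \ref{postponed}, and put
\[
Y^-=\SD(\{1,\dots,d-1\}\setminus W),\qquad Y^+=\SD(\{1,\dots,d-1\}).
\]
By Remark \ref{sd}, for every report at which $DDAM$ matches $d$, the set of hospitals assigned before her turn contains $Y^-$ and is contained in $Y^+$. Moreover, $|Y^+\setminus Y^-|\leq|W|\leq\eps^2n$.

Let $y^*$ be the best hospital outside $Y^-$ according to the true preference $P_d$. Since $P_d$ is independent of $(\succ,P_{-d})$, $y^*$ is uniform on a set of at least $\eps n$ hospitals. So $y^*\in Y^+$ with probability at most $\eps$.

Suppose that $y^*\notin Y^+$ and that $d$ is served. Then truth-telling gives her $y^*$. Every hospital that she prefers to $y^*$ lies in $Y^-$, and goes to another doctor under every report at which $DDAM$ matches her. Under any other report she is unmatched, by Remark \ref{same}. Hence she cannot manipulate.

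A doctor can thus manipulate only if she is not served, or she is early and either no set $W$ exists or $y^*\in Y^+$. Averaging over doctors gives $\M(\phi^{\eps,K})\leq3\eps+\eps+\eps$.
\end{proof}

\begin{corollary}\label{threshold}
Let $m\geq n$ and $m/n\to\beta\in[1,\infty)$. There is a sequence of efficient stable-dominating mechanisms whose manipulability tends to zero if and only if $\beta=1$.
\end{corollary}

\begin{proof}
Use Theorem \ref{spare} if $\beta>1$. If $\beta=1$, use Theorem \ref{balanced} with $\eps$ tending to zero slowly enough.
\end{proof}

\subsection{Matching with contracts}\label{withc}

Suppose now that a doctor can join hospital $h$ under either a high-salary contract $h^+$ or a low-salary contract $h^-$. Each hospital signs at most one contract, finds all contracts acceptable, and prefers every low-salary contract to every high-salary one. Its preference is otherwise arbitrary. Each doctor finds all contracts acceptable and ranks the high-salary ones first, in an independent uniform order. An allocation is blocked by a contract that both parties prefer to what they have. The other definitions are unchanged.

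The next manipulation is the one that \citet{APeR} found in a two-doctor example and \citet{AMP26} generalized. We record that, in this market, it is open to every doctor.

\begin{proposition}\label{contracts}
In this market, under any efficient stable-dominating mechanism, every doctor can obtain her first-choice contract by a suitable report. If $m/n\to\beta\in[1,\infty)$, the manipulability is at least $1-\beta(1-e^{-1/\beta})-o(1)$. For $\beta=1$, the bound is $1/e-o(1)$.
\end{proposition}

\begin{proof}
Let $s^+$ be the first choice of $d$, and let her report $s^+,s^-,\varnothing$. Suppose that a stable allocation leaves her unmatched. Then some hospital is vacant, so no other doctor holds a low-salary contract. But then the contract $s^-$ of $d$ blocks the allocation. Hence every stable-dominating allocation gives her $s^+$ or $s^-$, and efficiency selects $s^+$.

Under truthful reports, each hospital gives at most one doctor her first choice. The expected number of hospitals that are someone's first choice is $m(1-(1-1/m)^n)$. Every doctor who misses her first choice can manipulate, and the bound follows.
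\end{proof}

\section{Final Remarks}\label{final}

Table \ref{summary} collects the results. Without contracts, all the mechanisms considered here are free of obvious manipulations \citep{TM20,APeR}. Whether they can also be free of all manipulations for most doctors depends on the share of spare positions.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Without contracts & With two salaries\\
\hline
$m/n\to1$ & $0$ & at least $1/e$\\
\hline
$m/n\to\beta>1$ & at least $(\beta-1)^5/(12\beta^7)$ & at least $1-\beta(1-e^{-1/\beta})$\\
\hline
\end{tabular}
\caption{\emph{Least limiting manipulability of efficient stable-dominating mechanisms.}}
\label{summary}
\end{table}

Several questions remain open. Our proof gives no rate of convergence in balanced markets, and we have not tried to optimize the constant in Theorem \ref{spare}. We do not know whether $EADAM$ itself has vanishing manipulability when $m=n$. Finally, Theorem \ref{balanced} assumes uniform preferences, one position per hospital and $m\geq n$. It would be useful to know how far it extends to correlated preferences, larger hospitals and markets with more doctors than positions.

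\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu et al.(2009)]{APR09} Abdulkadiro\u{g}lu, A., P. A. Pathak and A. E. Roth (2009): ``Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match,'' \emph{American Economic Review}, 99, 1954--1978.

\bibitem[Alva and Manjunath(2019)]{AM19} Alva, S. and V. Manjunath (2019): ``Strategy-proof Pareto-improvement,'' \emph{Journal of Economic Theory}, 181, 121--142.

\bibitem[Arribillaga et al.(2026)]{AMP26} Arribillaga, R. P., B. Millan and E. Pepa Risma (2026): ``Contractual structure and obvious manipulation in many-to-many matching,'' arXiv:2611.17029.

\bibitem[Arribillaga and Pepa Risma(2023)]{APeR} Arribillaga, R. P. and E. Pepa Risma (2023): ``Obvious manipulations in matching without and with contracts,'' arXiv:2306.17773.

\bibitem[Ashlagi et al.(2017)]{AKL17} Ashlagi, I., Y. Kanoria and J. D. Leshno (2017): ``Unbalanced random matching markets: The stark effect of competition,'' \emph{Journal of Political Economy}, 125, 69--98.

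\bibitem[Che and Tercieux(2019)]{CT19} Che, Y.-K. and O. Tercieux (2019): ``Efficiency and stability in large matching markets,'' \emph{Journal of Political Economy}, 127, 2301--2342.

\bibitem[Chen and M\"oller(2024)]{CM} Chen, Y. and M. M\"oller (2024): ``Regret-free truth-telling in school choice with consent,'' \emph{Theoretical Economics}, 19, 635--666.

\bibitem[Ergin(2002)]{Ergin02} Ergin, H. I. (2002): ``Efficient resource allocation on the basis of priorities,'' \emph{Econometrica}, 70, 2489--2497.

\bibitem[Gale and Shapley(1962)]{GS62} Gale, D. and L. S. Shapley (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.

\bibitem[Immorlica and Mahdian(2005)]{IM05} Immorlica, N. and M. Mahdian (2005): ``Marriage, honesty, and stability,'' \emph{Proceedings of SODA}, 53--62.

\bibitem[Irving and Leather(1986)]{IL86} Irving, R. W. and P. Leather (1986): ``The complexity of counting stable marriages,'' \emph{SIAM Journal on Computing}, 15, 655--667.

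\bibitem[Kesten(2010)]{Kesten10} Kesten, O. (2010): ``School choice with consent,'' \emph{Quarterly Journal of Economics}, 125, 1297--1348.

\bibitem[Kesten and Kurino(2019)]{KK19} Kesten, O. and M. Kurino (2019): ``Strategy-proof improvements upon deferred acceptance: A maximal domain for possibility,'' \emph{Games and Economic Behavior}, 117, 120--143.

\bibitem[Kojima and Pathak(2009)]{KP09} Kojima, F. and P. A. Pathak (2009): ``Incentives and stability in large two-sided matching markets,'' \emph{American Economic Review}, 99, 608--627.

\bibitem[Ortega et al.(2026)]{OZZ26} Ortega, J., G. Zhao and G. Ziegler (2026): ``Efficiency adjustments break the logarithmic rank barrier,'' arXiv:2608.09984.

\bibitem[Ortega et al.(2025)]{OZAZ} Ortega, J., G. Ziegler, R. P. Arribillaga and G. Zhao (2025): ``The large and likely inefficiency of stable matching mechanisms,'' arXiv:2407.19831.

\bibitem[Pittel(1992)]{Pittel92} Pittel, B. (1992): ``On likely solutions of a stable marriage problem,'' \emph{Annals of Applied Probability}, 2, 358--401.

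\bibitem[Reny(2022)]{Reny22} Reny, P. J. (2022): ``Efficient matching in the school choice problem,'' \emph{American Economic Review}, 112, 2025--2043.

\bibitem[Roth(1982)]{Roth82} Roth, A. E. (1982): ``The economics of matching: Stability and incentives,'' \emph{Mathematics of Operations Research}, 7, 617--628.

\bibitem[Roth et al.(2005)]{RSU05} Roth, A. E., T. S\"onmez and M. U. \"Unver (2005): ``Pairwise kidney exchange,'' \emph{Journal of Economic Theory}, 125, 151--188.

\bibitem[Roth and Sotomayor(1990)]{RS90} Roth, A. E. and M. Sotomayor (1990): \emph{Two-Sided Matching}, Cambridge University Press.

\bibitem[Troyan and Morrill(2020)]{TM20} Troyan, P. and T. Morrill (2020): ``Obvious manipulations,'' \emph{Journal of Economic Theory}, 185, 104970.

\bibitem[Wilson(1972)]{Wilson72} Wilson, L. B. (1972): ``An analysis of the stable marriage assignment algorithm,'' \emph{BIT}, 12, 569--575.

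\end{thebibliography}

\end{document}
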